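\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\CP}{\varLambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tY}{\widetilde{Y}^n_\lambda}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}

\begin{document}

\begin{center}
{\LARGE A Short Derivation of the Limit Shape for Random Integer
Partitions with Equiweighted Parts\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Bogachev's theorem that random partitions
with generating function $\prod_{\ell\ge1}\cF_0(z^\ell)$ have the
limit shape $y=\gamma^{-1}\ln\cF_0(\rme^{-\gamma x})$, where
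$\gamma^2=\int_0^1u^{-1}\ln\cF_0(u)\,\dif u$. The local limit theorem
is replaced by one injection, which interleaves several partitions
into a single one. The moment estimates are replaced by one
telescoping product. We assume only that $\cF_0'(0)>0$ and
$\gamma<\infty$, which is weaker than the original hypotheses, and we
obtain an exponential bound on the probability of a deviation.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Young diagrams and their limit shapes}

Let $\CP_n$ be the set of partitions of $n$, and let
$\CP:=\bigcup_{n\ge0}\CP_n$. A partition $\lambda$ is specified by its
\emph{counts} $\nu_1,\nu_2,\dots$, where $\nu_\ell$ is the number of
parts equal to $\ell$. Its size, the boundary of its Young diagram and
the rescaled boundary are
\[
N_\lambda:=\sum_{\ell\ge1}\ell\nu_\ell,\qquad
Y_\lambda(x):=\sum_{\ell\ge x}\nu_\ell,\qquad
\tY(x):=n^{-1/2}\,Y_\lambda(xn^{1/2})\qquad(x\ge0).
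\]
Given probability measures $P_n$ on $\CP_n$, the limit shape problem
asks whether $\tY$ approaches a deterministic curve as $n\to\infty$.
For uniform measures it does, and the curve is
$\rme^{-\pi x/\sqrt6}+\rme^{-\pi y/\sqrt6}=1$. This result goes back to
Temperley \cite{Temperley}, Szalay and Tur\'an \cite{ST} and Vershik
\cite{Vershik}.

\subsection{Multiplicative measures with equiweighted parts}

Fix numbers $c_0=1$ and $c_1,c_2,\ldots\ge0$ such that
$\cF_0(u):=\sum_{k\ge0}c_ku^k$ is finite for $0\le u<1$, and set
\begin{equation}\label{eq:Pn}
c(\lambda):=\prod_{\ell\ge1}c_{\nu_\ell},\qquad
\fC_n:=\sum_{\lambda\in\CP_n}c(\lambda),\qquad
P_n(\lambda):=\frac{c(\lambda)}{\fC_n}\quad(\lambda\in\CP_n).
\end{equation}
These measures belong to Vershik's multiplicative class \cite{Vershik}.
The parts are called \emph{equiweighted} because the weight $c_k$ of a
count $\nu_\ell=k$ is the same for every~$\ell$.

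Following Fristedt \cite{Fristedt}, one usually views $P_n$ as a
measure $Q_z$ on $\CP$ conditioned on $N_\lambda=n$. The main
difficulty is then to bound $Q_z(\CP_n)$ from below. Bogachev
\cite{Bogachev} found the limit shape for \eqref{eq:Pn} in this way.
His proof uses cumulant asymptotics, a Mellin transform estimate of the
mean of $N_\lambda$, a local limit theorem and a martingale inequality.
Yakubovich \cite{Yakubovich} allows unequal weighting of the parts, but
requires a singularity of $\cF_0$ at $u=1$ to be a pole. He combines an
exponential Chebyshev bound under $Q_z$ with a local limit theorem; see
also DeSalvo and Pak \cite{DP}.

Petrov \cite{Petrov} derived limit shapes for multiplicative measures
arising in statistical mechanics without complex analysis or Tauberian
theorems. Our general plan is to play an exponential bound against the
merely logarithmic asymptotics of $\fC_n$. It is in the same elementary
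spirit, and it is standard in large deviation theory (cf.\ \cite{DVZ}).
The contribution of this paper is the way in which the two estimates
are obtained.

\subsection{The main result and the idea of the proof}

For $0\le u<1$ and $x>0$, put
\[
H_0(u):=\ln\cF_0(u),\qquad
\gamma:=\biggl(\int_0^1\frac{H_0(u)}{u}\,\dif u\biggr)^{1/2},\qquad
\omega^*(x):=\gamma^{-1}H_0(\rme^{-\gamma x}).
\]

\begin{theorem}\label{th:main}
Suppose that $c_1>0$ and $\gamma<\infty$. Then for any
$\delta,\varepsilon>0$ there is $\kappa>0$ such that, for all large $n$,
\[
P_n\Bigl\{\,\sup_{x\ge\delta}\bigl|\tY(x)-\omega^*(x)\bigr|>\varepsilon
\Bigr\}\le\rme^{-\kappa\sqrt n}.
\]
\end{theorem}

\begin{remark}
This contains the main result of \cite{Bogachev} (Theorem 1.1 there,
stated precisely as Theorem 5.6), which says that the same probability
tends to zero. The hypotheses there are that
$H_0(u)=\sum_{k\ge1}a_ku^k$ in the unit disk, with
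$\sum_k|a_k|k^{-1/2}<\infty$, and that for some $\delta_*>0$
\[
H_0(\theta)-\Re H_0(\theta\rme^{\mathrm{i}t})\ge
\delta_*\theta(1-\cos t),\qquad 0<\theta<1,\quad t\in\mathbb{R}.
\]
The first gives $\gamma^2\le\sum_k|a_k|/k<\infty$. In the second, take
$t=\pi$, divide by $2\theta$ and let $\theta\to0$ to get
$c_1=a_1\ge\delta_*>0$.
\end{remark}

The proof rests on one observation: \emph{moving the counts to other
positions $\ell$ does not change the weight $c(\lambda)$}. We use it
twice.

First, $r$ partitions of $m$ can be placed on the $r$ residue classes
modulo $r$. This gives $\fC_n\ge c_1\fC_m^{\,r}$ with
$r\approx\sqrt{n/m}$, so a single large coefficient $\fC_m$ forces all
remote coefficients to be large, as in Fekete's subadditivity lemma
\cite{Fekete}. The closest precedent known to us is the bound
$p(4m)\ge p(m)^2$ for the number of partitions, which Wildon
\cite[\S3]{Wildon} obtains from $2$-quotients; see also Mar\'oti
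\cite{Maroti}.

Second, shifting all parts above a given level by the same amount makes
the exponential moments of $Y_\lambda$ telescope. The limit shape can be
read off from the factors that remain.

We never compute a mean or a variance, differentiate $H_0$, or prove a
limit theorem for $N_\lambda$, not even a law of large numbers.

\subsubsection*{Layout.}
Section \ref{sec2} introduces $Q_z$, Section \ref{sec3} finds the growth
rate of $\fC_n$, and Section \ref{sec4} completes the proof of Theorem
\ref{th:main}. Section \ref{sec5} contains two complements that this
proof does not need: convergence up to $x=0$ when $\omega^*(0)<\infty$,
and the case $c_1=0$. Examples are given in Section \ref{sec6}.

\subsubsection*{Conventions.}
The hypotheses of Theorem \ref{th:main} are in force unless stated
otherwise. Thus $\gamma>0$, and the one-part partition shows that
$\fC_n\ge c_1>0$ for $n\ge1$. The empty partition gives $\fC_0=1$. The
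function $\omega^*$ is continuous on $(0,\infty)$ and decreases to zero.

\section{Generating functions}\label{sec2}

\subsection{The product $\cF(z)$}

Expanding a product of series with nonnegative terms, we have
\begin{equation}\label{eq:F}
\cF(z):=\prod_{\ell\ge1}\cF_0(z^\ell)
=\sum_{\lambda\in\CP}c(\lambda)z^{N_\lambda}
=\sum_{m\ge0}\fC_mz^m,\qquad 0<z<1.
\end{equation}

\begin{lemma}\label{lm:F}
We have $t\ln\cF(\rme^{-t})\le\gamma^2$ for all $t>0$, and
$t\ln\cF(\rme^{-t})\to\gamma^2$ as $t\to0^+$.
\end{lemma}

\begin{proof}
The function $h(s):=H_0(\rme^{-s})$ is positive and decreasing, so
\[
\int_t^\infty h(s)\,\dif s\le t\sum_{\ell\ge1}h(t\ell)
\le\int_0^\infty h(s)\,\dif s=\gamma^2 .
\]
The middle expression is $t\ln\cF(\rme^{-t})$.
\end{proof}

\subsection{The measure $Q_z$ and the choice of $z$}

From now on, let $z:=\rme^{-\gamma/\sqrt n}$. Define a probability
measure on $\CP$ by $Q_z(\lambda):=c(\lambda)z^{N_\lambda}/\cF(z)$, and
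write $E_z$ for its expectation. Lemma \ref{lm:F} gives
$\cF(z)\le\rme^{\gamma\sqrt n}$, while $z^{-n}=\rme^{\gamma\sqrt n}$.
Hence, for every $A\subset\CP$,
\begin{equation}\label{eq:transfer}
P_n(A\cap\CP_n)=\frac{\cF(z)z^{-n}}{\fC_n}\,Q_z(A\cap\CP_n)
\le\frac{\rme^{2\gamma\sqrt n}}{\fC_n}\,Q_z(A).
\end{equation}

\section{Asymptotics of the normalizing constant}\label{sec3}

\subsection{Interleaving of partitions}

\begin{lemma}\label{lm:inter}
If $m,r,n$ are positive integers with $n\ge(r+1)^2m$, then
$\fC_n\ge c_1\fC_m^{\,r}$.
\end{lemma}

\begin{proof}
Take $\mu_0,\dots,\mu_{r-1}\in\CP_m$. Replace every part $\ell$ of
$\mu_i$ by $r\ell-i$, and collect all the resulting parts into one
partition $\mu$. Different pairs $(\ell,i)$ give different positive
integers $r\ell-i$. Therefore $\mu$ determines
$(\mu_0,\dots,\mu_{r-1})$, and $c(\mu)=\prod_ic(\mu_i)$.

The parts of $\mu$ are at most $rm$, and $N_\mu\le r^2m$. Add to $\mu$
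one more part, of size $n-N_\mu>rm$. The result is a partition of $n$
of weight $c_1\prod_ic(\mu_i)$, and deleting its largest part restores
$\mu$. We have thus injected $(\CP_m)^r$ into $\CP_n$, and summing the
weights proves the claim.
\end{proof}

\subsection{The growth rate of $\fC_n$}

\begin{theorem}\label{th:growth}
As $n\to\infty$, \ $\fC_n=\rme^{2\gamma\sqrt n+o(\sqrt n)}$.
\end{theorem}

\begin{proof}
Taking $A=\CP$ in \eqref{eq:transfer} gives
$\fC_n\le\rme^{2\gamma\sqrt n}$. For the lower bound, fix
$\theta\in(0,1)$. We claim that
\begin{equation}\label{eq:one}
\fC_m>\rme^{2\theta\gamma\sqrt m}\qquad\text{for at least one }m\ge1.
\end{equation}
If not, then \eqref{eq:F} and the inequality
$2\gamma\sqrt m\le\gamma^2/t+tm$ give, for all $t>0$,
\[
\cF(\rme^{-t})\le\sum_{m\ge0}\rme^{2\theta\gamma\sqrt m-tm}
\le\frac{\rme^{\theta\gamma^2/t}}{1-\rme^{-(1-\theta)t}}\,.
\]
Hence $\limsup_{t\to0^+}t\ln\cF(\rme^{-t})\le\theta\gamma^2$, contrary
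to Lemma \ref{lm:F}.

Fix $m$ as in \eqref{eq:one}. For $n\ge4m$, Lemma \ref{lm:inter} with
$r=\lfloor\sqrt{n/m}\rfloor-1$ yields
\[
\ln\fC_n\ge\ln c_1+2\theta\gamma r\sqrt m=2\theta\gamma\sqrt n+O(1).
\]
Since $\theta<1$ is arbitrary, the theorem follows.
\end{proof}

\section{Exponential moments and the limit shape}\label{sec4}

\subsection{Shifting of parts}

\begin{lemma}\label{lm:shift}
For integers $0\le j<L$,
\[
E_z\bigl[z^{-jY_\lambda(L)}\bigr]=\prod_{\ell=L-j}^{L-1}\cF_0(z^\ell),
\qquad
E_z\bigl[z^{jY_\lambda(L)}\bigr]
=\prod_{\ell=L}^{L+j-1}\frac{1}{\cF_0(z^\ell)}\,.
\]
\end{lemma}

\begin{proof}
We have $N_\lambda\mp jY_\lambda(L)=\sum_{\ell<L}\ell\nu_\ell
+\sum_{\ell\ge L}(\ell\mp j)\nu_\ell$. Hence, as in \eqref{eq:F},
\[
\sum_{\lambda\in\CP}c(\lambda)\,z^{N_\lambda\mp jY_\lambda(L)}
=\prod_{\ell<L}\cF_0(z^\ell)\prod_{\ell\ge L\mp j}\cF_0(z^\ell).
\]
Divide by $\cF(z)$ and cancel the common factors.
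\end{proof}

\subsection{The limit shape under $Q_z$ and under $P_n$}

For $\delta,\varepsilon>0$, let
$A_n:=\{\lambda\in\CP\colon\sup_{x\ge\delta}|\tY(x)-\omega^*(x)|
>\varepsilon\}$.

\begin{theorem}\label{th:Q}
There is $\kappa=\kappa(\delta,\varepsilon)>0$ such that
$Q_z(A_n)\le\rme^{-2\kappa\sqrt n}$ for all large $n$.
\end{theorem}

\begin{proof}
First fix $x>0$. Choose $\eta\in(0,x)$ such that
$|\omega^*(y)-\omega^*(x)|\le\varepsilon/4$ whenever $|y-x|\le\eta$,
and put $L:=\lceil x\sqrt n\,\rceil$, $j:=\lfloor\eta\sqrt n\rfloor$.
By the choice of $z$,
\[
z^{\mp jY_\lambda(L)}=\rme^{\pm\gamma j\tY(x)},\qquad
\cF_0(z^\ell)=\rme^{\gamma\omega^*(\ell/\sqrt n)}.
\]
Each product in Lemma \ref{lm:shift} has $j$ factors, and their indices
satisfy $|\ell/\sqrt n-x|\le\eta$. So, for both signs,
\[
E_z\exp\bigl\{\pm\gamma j\bigl(\tY(x)-\omega^*(x)\bigr)\bigr\}
\le\rme^{\gamma j\varepsilon/4},
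\]
and Markov's inequality gives
\begin{equation}\label{eq:point}
Q_z\bigl\{|\tY(x)-\omega^*(x)|>\varepsilon/2\bigr\}
\le2\exp\bigl\{-\tfrac14\gamma\varepsilon\lfloor\eta\sqrt n\rfloor\bigr\}.
\end{equation}

Now choose $\delta=x_0<\dots<x_q$ such that
$\omega^*(x_{i-1})-\omega^*(x_i)\le\varepsilon/2$ for $1\le i\le q$ and
$\omega^*(x_q)\le\varepsilon/2$. Both $\tY$ and $\omega^*$ are
nonnegative and nonincreasing. If they differ by at most
$\varepsilon/2$ at every $x_i$, they therefore differ by at most
$\varepsilon$ on $[\delta,\infty)$. It remains to sum \eqref{eq:point}
over $x=x_0,\dots,x_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:transfer} and Theorems \ref{th:growth} and \ref{th:Q}, for
all large $n$,
\[
P_n(A_n\cap\CP_n)\le\rme^{o(\sqrt n)}\,\rme^{-2\kappa\sqrt n}
\le\rme^{-\kappa\sqrt n}.\qedhere
\]
\end{proof}

\section{Two complements}\label{sec5}

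\subsection{Convergence up to the origin}

A remark following Theorem 1.1 of \cite{Bogachev} states that one may
take $\delta=0$ if $\omega^*(0)<\infty$. The adjustments indicated later
in that paper also require some derivatives of $H_0$ to be finite at
$u=1$. We prove the statement without this requirement.

Suppose that $B:=\sum_{k\ge0}c_k<\infty$, so that $\omega^*$ extends
continuously to $\omega^*(0)=\gamma^{-1}\ln B$. Put $M:=B/c_1\ge1$.

\begin{lemma}\label{lm:compare}
\textup{(a)} $\fC_m\le M\fC_n$ for $0\le m\le n$.\quad
\textup{(b)} $\sum_{m<n}\fC_m\le M\sqrt{2n}\;\fC_n$ for $n\ge1$.
\end{lemma}

\begin{proof}
(a) For $m=0$ this follows from $\fC_0=1$ and $\fC_n\ge c_1$ ($n\ge1$).
Let $m\ge1$, and suppose that the largest part of $\mu\in\CP_m$ occurs
$k$ times. Replace these $k$ parts by a single part that brings the size
to $n$. The new part exceeds all the others, so the resulting partition
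$\lambda$ satisfies $c_1c(\mu)=c_kc(\lambda)$, and $(\lambda,k)$
determines $\mu\in\CP_m$. Summing over $\mu$ gives $c_1\fC_m\le B\fC_n$.

(b) Let $\mu$ have counts $\nu_\ell$ and size $m<n$. For $j\ge1$, reduce
by one every part of $\mu$ not exceeding $j$ (so the ones disappear),
and then add a part $j$. The new size is
$m+j-\sum_{\ell\le j}\nu_\ell$. This expression equals $m$ at $j=0$,
increases by at most one at each step, and tends to infinity. Hence it
equals $n$ for some least $j\ge1$.

The corresponding $\lambda\in\CP_n$ satisfies
$c_1c(\mu)=c_{\nu_1}c(\lambda)$, and $(\lambda,j,\nu_1)$ determines
$\mu$. Moreover, $j$ is a part of $\lambda$, and $\lambda$ has at most
$\sqrt{2n}$ different parts. Summing over $\mu$ gives
$c_1\sum_{m<n}\fC_m\le B\sqrt{2n}\,\fC_n$.
\end{proof}

\begin{theorem}\label{th:origin}
If $c_1>0$ and $\omega^*(0)<\infty$, then
$\sup_{x\ge0}|\tY(x)-\omega^*(x)|\to0$ in $P_n$-probability.
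\end{theorem}

\begin{proof}
Deleting the parts equal to $\ell$ shows that
$P_n\{\nu_\ell=k\}\le c_k\fC_{n-k\ell}/\fC_n$ for $k\ell\le n$. Using
parts (a) and (b) of Lemma \ref{lm:compare} in turn, we get for $k\ge1$
\[
\sum_{\ell\ge1}kP_n\{\nu_\ell=k\}
\le\frac{c_kM}{\fC_n}\sum_{1\le\ell\le n/k}\;\sum_{i=0}^{k-1}\fC_{n-k\ell+i}
\le\frac{c_kM}{\fC_n}\sum_{m<n}\fC_m\le c_kM^2\sqrt{2n}.
\]
Let $D_\delta:=\tY(0)-\tY(\delta)
=n^{-1/2}\sum_{\ell<\delta\sqrt n}\nu_\ell$. Separating the counts that
are at most $K$ from the others, we see that the $P_n$-expectation of
$D_\delta$ is at most
\[
K\delta+\sqrt2\,M^2\sum_{k>K}c_k .
\]
With $K=\delta^{-1/2}$, this bound tends to zero as $\delta\to0$,
uniformly in $n$. Finally, for $0\le x\le\delta$,
\[
|\tY(x)-\omega^*(x)|\le D_\delta+|\tY(\delta)-\omega^*(\delta)|
+\omega^*(0)-\omega^*(\delta).
\]
Apply Markov's inequality and Theorem \ref{th:main}, letting first
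$n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The case $c_1=0$}

Here we drop the assumption $c_1>0$ and suppose only that
$S:=\{k\ge1\colon c_k>0\}$ is nonempty. Let $d:=\gcd S$. Clearly
$\fC_n=0$ unless $d$ divides $n$.

\begin{theorem}\label{th:gcd}
If $\gamma<\infty$, the conclusion of Theorem \textup{\ref{th:main}}
holds for all large multiples $n$ of~$d$.
\end{theorem}

\begin{proof}
Only the last step in the proof of Lemma \ref{lm:inter} has to change.
Choose $k_1,\dots,k_q\in S$ with greatest common divisor $d$. The sums
$s_i:=k_1+\dots+k_i$ also have greatest common divisor $d$. So there is
$n_0$ such that every multiple of $d$ that is at least $n_0$ has the
form $\sum_ig_is_i$ with positive integers $g_i$.

Let $d\mid n$ and $n\ge r^2m+s_qrm+n_0$. If the interleaved partition
$\mu$ has positive weight, then $d\mid N_\mu$, and we can write
$n-N_\mu-s_qrm=\sum_ig_is_i$. For each $i$, add to $\mu$ exactly $k_i$
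parts of size $rm+g_i+\dots+g_q$. These $q$ sizes are different and
exceed $rm$, and the total size becomes $n$. Deleting the parts larger
than $rm$ restores $\mu$, so
$\fC_n\ge c_{k_1}\cdots c_{k_q}\fC_m^{\,r}$. For fixed $m$ we may again
take $r=\sqrt{n/m}+O(1)$, and the rest of the proof is unchanged.
\end{proof}

\section{Examples}\label{sec6}

The choices $\cF_0(u)=(1-u)^{-1}$ and $\cF_0(u)=1+u$ give the classical
shapes of unrestricted and strict partitions, with $\gamma^2=\pi^2/6$
and $\gamma^2=\pi^2/12$. The examples below illustrate the weaker
hypotheses.

\begin{example}
Let $\cF_0(u)=\exp\{u(1-u)^{-\beta}\}$ with $0<\beta<1$ (cf.\
\cite[Example 6.4]{Bogachev}). The singularity at $u=1$ is not a pole.
Since $a_k\sim k^{\beta-1}/\Gamma(\beta)$, the condition
$\sum_k|a_k|k^{-1/2}<\infty$ holds only for $\beta<\frac12$. Theorem
\ref{th:main} applies for all $\beta<1$, with
\[
\gamma^2=\frac1{1-\beta}\,,\qquad
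\omega^*(x)=\frac{\rme^{-\gamma x}}{\gamma\,(1-\rme^{-\gamma x})^\beta}\,.
\]
\end{example}

\begin{example}
Let $\cF_0(u)=1+\rho u$, so that a strict partition receives a factor
$\rho>0$ for each part. If $\rho>1$, then $\cF_0$ has a zero in the unit
disk and $H_0$ is not analytic there. Theorem \ref{th:origin} still
applies. In particular, the number of parts divided by $\sqrt n$ tends
in probability to $\gamma^{-1}\ln(1+\rho)$.
\end{example}

\begin{example}
Partitions in which no part occurs exactly once correspond to
$\cF_0(u)=(1-u)^{-1}-u=(1+u^3)/(1-u^2)$. Here $c_1=0$, $d=1$ and
$\gamma=\pi/3$. Theorem \ref{th:gcd} recovers the shape found by Romik
(see \cite[\S2.1]{DP}).
\end{example}

\end{document}
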